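\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title{Asymptotic Solution of Multicomponent Anyons by the Zamolodchikov-Faddeev Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Zamolodchikov-Faddeev algebra of planar anyons determines their spectrum asymptotically. The result holds for any number $N$ of particles in a harmonic trap, any masses, and any finite-dimensional unitary braid statistics. All but a fraction $O(\delta)$ of the levels below a large energy $\Lambda$ obey Bethe-Yang equations, built from products of exchange matrices, up to an error $e^{-\delta^2\Lambda}$. The levels that stay away from the solutions of these equations obey a $\Lambda^{2N-1}\log\Lambda$ law, whose density we compute. For mutual abelian statistics we find exactly when the equations hold for every level.
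\end{abstract}

Particles in a plane can carry a unitary representation of the braid group, and their spectrum is then nontrivial even without forces. Two anyons in a harmonic trap are soluble \cite{LM}. For more particles there are exact families of levels, linear in the statistical parameter \cite{Wu,IMO}. Other levels, found numerically, depend on it nonlinearly \cite{num}.

Wilczek introduced a model with two species and mutual statistics \cite{Wi}. Shen and Ge \cite{SG} showed that its Jordan-Wigner fields obey a Zamolodchikov-Faddeev algebra whose exchange matrix consists of phases. They listed some simple cases and left the physical consequences of the algebra open. Fock representations for general exchange matrices were constructed in \cite{Fock}, and non-abelian anyon Hamiltonians were studied in \cite{LQ}.

In one dimension such an algebra gives the spectrum, through the Bethe-Yang equations. The closest planar results known to us are the semiclassical energy formulas for one abelian species of Illuminati, Ravndal and Ruud \cite{IRR} and of Date \cite{Date}. Date sorted the classical orbits by the signs of the pair angular momenta, as we shall do. These formulas come without an error estimate. In this work we derive Bethe-Yang equations for arbitrary statistics and prove that they govern almost all levels, Eqs.~(12) and (13). We then find the leading asymptotics of the remaining levels, Eq.~(16). Our tools are coherent states \cite{Hepp}, the conformal symmetry of a flux tube \cite{Jackiw}, and the local symbols of singular integral operators \cite{GK}. The clustering of levels is analogous to Weinstein's \cite{Wein}, and the logarithm arises by the mechanism of Landau and Widom \cite{LW}.

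We first fix the model. Let $R$ be a unitary matrix on $\C^q\otimes\C^q$ with $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$, and order the points of the plane by their ordinates. The algebra consists of
\[
\Psi_i({\bf x})\Psi_j({\bf y})=\big(R^{\,{\rm sgn}({\bf x}-{\bf y})}\big)^{ij}_{kl}\,\Psi_k({\bf y})\Psi_l({\bf x}) \tag{1}
\]
and the companion relations for $\Psi^\dagger$. A Fock wave function is determined by its values on ordered configurations, and it is continued by $R^{\pm1}$ when two neighbours change order. It is therefore a section of a flat bundle. We orient the plane so that $R$ is the parallel transport for a counterclockwise exchange.

Only this flat bundle will be used. Let $z_i$ be the complex position of particle $i$ multiplied by $\sqrt{M_i}$, where $M_i>0$ is its mass. Each pair defines a real unit vector $\alpha$ such that the two particles meet on the \emph{wall} $z_\alpha:=\alpha\cdot z=0$. Let $G$ be a group of permutations of particles of equal mass. Let $B$ be any $G$-equivariant flat Hermitian bundle, of finite rank $n$, on the complement of the walls in $\C^N$. With $\hbar$ and the trap frequency equal to one,
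\[
H=-2\,\partial\cdot\bar\partial+\tfrac12|z|^2,\qquad L=z\cdot\partial-\bar z\cdot\bar\partial . \tag{2}
\]
Here $H$ is the Friedrichs extension and $L$ generates rigid rotations. They act on all square integrable sections, and $P_G$ projects on the physical, $G$-invariant ones. Put
\[
K=\tfrac12(H-L-N),\qquad S=e^{-2\pi iK}. \tag{3}
\]
A \emph{level} is a member of a joint eigenbasis of $H$ and $L$ in the physical space. A level of energy $E$ has the \emph{phase} $s=e^{i\pi(L+N-E)}$, its eigenvalue under $S$.

Write a point of phase space as $x=(a,b)\in\C^{2N}$, and let $dx$ be Lebesgue measure divided by $\pi^{2N}$. The classical energy is $|x|^2$. The flow of $K$, and the position along it, are
\[
x(t)=(a,e^{-it}b),\qquad \zeta(t)=\bar a+e^{-it}b . \tag{4}
\]
The pair $\alpha$ has angular momentum $L_\alpha=|a_\alpha|^2-|b_\alpha|^2$, whose sign we call $\epsilon_\alpha$. The distance of the orbit from its wall is $D_\alpha=\big||a_\alpha|-|b_\alpha|\big|$. If $D=\min_\alpha D_\alpha$ is positive, let $h(x)$ be the holonomy of $B$ along $\zeta(t)$, $0\le t\le2\pi$.

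This holonomy is a factorized scattering matrix. Indeed
$$\zeta(t)=(1-e^{-it})\big[\tfrac12(\bar a-b)-\tfrac i2(\bar a+b)\cot(t/2)\big].$$
The prefactor makes a clockwise half turn. The bracket describes motion on straight lines, during which, for generic $x$, each pair changes order once, in the sense $\epsilon_\alpha$. For the algebra (1) this gives, up to conjugation,
\[
h(x)=\Delta^{-1}\prod_\alpha^{\longleftarrow}R_{i(\alpha),\,i(\alpha)+1}^{\ \epsilon_\alpha}. \tag{5}
\]
The factors are ordered in time, $i(\alpha)$ is the place of the pair when it changes order, and $\Delta$ is the same product with all exponents $+1$. For any $B$ only finitely many braids occur, so the eigenvalues of all the $h(x)$ form a finite set $\Sigma$. The Bethe-Yang equations are
\[
\det\big(e^{i\pi(L+N-E)}-h(x)\big)=0\quad\hbox{for some }x,\qquad\hbox{that is,}\quad s\in\Sigma. \tag{6}
\]

In what follows $c,C$ are positive constants independent of $x$ and of the energy cutoff $\Lambda\ge2$. Volumes and integrals in $x$ are taken in the ball $|x|^2\le\Lambda$ unless stated otherwise. This ball has volume $\Lambda^{2N}/(2N)!$. For fixed $b$, the condition $D_\alpha\le d$ confines $a_\alpha$ to an annulus. Hence, for $\alpha\ne\beta$,
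\[
{\rm vol}\{D_\alpha\le d\}\le Cd\Lambda^{2N-1/2},\qquad
{\rm vol}\{D_\alpha\le d,\ D_\beta\le d'\}\le Cdd'\Lambda^{2N-1}. \tag{7}
\]

To compare (6) with the true spectrum we use the normalized Gaussians
$$g_x(z)=\pi^{-N/2}\exp\big(-\tfrac12|z|^2+a\cdot z+b\cdot\bar z-a\cdot b-\tfrac12|x|^2\big),$$
centred at $\zeta=\zeta(0)$. Let $r(z)$ be the distance to the nearest wall. Fix a smooth $0\le\chi\le1$ that equals one on $[0,\frac12]$ and zero on $[1,\infty)$. For $e$ in the fibre at $\zeta$, extended to a local parallel section, define
\[
(\phi_xe)(z)=\chi\big(2|z-\zeta|/r(\zeta)\big)\,g_x(z)\,e(z), \tag{8}
\]
and put $\phi_x=0$ if $r(\zeta)<1$. The norm of a linear map, such as $\phi_x$, will always be the Hilbert-Schmidt norm. A nontrivial element of $G$ displaces $\zeta$ by at least $\sqrt2\,r(\zeta)$, so the $G$-translates of the support of $\phi_x$ are disjoint.

For the moving cutoff $\chi_t=\chi(|z-\zeta(t)|/\varrho)$, direct differentiation gives
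\[
(i\partial_t-K)(\chi_tg_{x(t)})=\big[\partial\cdot\bar\partial\chi_t-(\bar z-\bar\zeta(t))\cdot\bar\partial\chi_t\big]g_{x(t)} . \tag{9}
\]
For $\varrho\ge1$ the right side has norm at most $Ce^{-c\varrho^2}$, with no factor of $|x|$. By Duhamel's formula, a packet follows its orbit by parallel transport, with this error, as long as the orbit keeps a distance $2\varrho$ from the walls. In particular
\[
\|S\phi_x-\phi_xh(x)\|\le Ce^{-cD^2}. \tag{10}
\]

The packets also count levels. Let $0\le A\le1$ commute with $H$, and put $T_A(\Lambda)=\int\Tr(\phi_x^*A\phi_x)\,dx$. For each $0<\delta<1$,
\[
T_A((1-\delta)\Lambda)-C_\delta\Lambda^{2N-1}\le\Tr(A\,1_{H\le\Lambda})\le T_A((1+\delta)\Lambda)+C_\delta\Lambda^{2N-1}. \tag{11}
\]
To see this, integrate $\phi_x\phi_x^*$ over all of phase space. The momentum integral gives a delta function. The result is multiplication by a function $\omega$ with $0\le1-\omega(z)\le Ce^{-cr(z)^2}$. By the diamagnetic inequality \cite{HSU}, the heat kernel of $H$ is bounded by that of the scalar oscillator. Thus $H$ has discrete spectrum, and
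$$\Tr\big[(1-\omega)1_{H\le\Lambda}\big]\le C\Lambda^N\int e^{-cr(z)^2-c|z|^2/\Lambda}\,d^{2N}z\le C\Lambda^{2N-1}.$$
Differentiating (8) gives $\|(H-|x|^2)^k\phi_x\|\le C_k(1+|x|)^k$ for every $k$. Therefore the integral of $\|1_{H\le\Lambda}\phi_x\|^2$ over $|x|^2>(1+\delta)\Lambda$ is bounded. So is the integral of $\|1_{H>\Lambda}\phi_x\|^2$ over $|x|^2\le(1-\delta)\Lambda$. These three estimates give (11).

Now take for $A$ the spectral projection of $S$ on $\{{\rm dist}(s,\Sigma)>\eta\}$. Applying (10) to the eigenvectors of $h(x)$ gives $\|A\phi_x\|\le C\min(1,e^{-cD^2}/\eta)$. We square this and integrate by (7). The outcome is our first result. \emph{Uniformly in $\Lambda\ge2$ and $0<\eta\le\frac12$,}
\[
\#\{\hbox{levels}:\ E\le\Lambda,\ {\rm dist}(s,\Sigma)>\eta\}\le C\Lambda^{2N-1/2}\sqrt{\log(1/\eta)} . \tag{12}
\]
Next, for a polynomial $p$, (10) and the disjointness of the translates give $\|P_Gp(S)\phi_x\|^2=|G|^{-1}\|p(h(x))\|^2+O(e^{-cD^2})$. The functions $|p|^2$ span the trigonometric polynomials. So (11) shows that, \emph{for every continuous $f$ on the unit circle,}
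\[
\lim_{\Lambda\to\infty}\frac1{\Lambda^{2N}}\sum_{E\le\Lambda}f(s)=\frac1{|G|}\int_{|x|\le1}\Tr f(h(x))\,dx . \tag{13}
\]
This fixes the share of each solution of (6). The choice $\eta=e^{-\delta^2\Lambda}$ in (12) gives the statement made in the abstract.

We turn to the levels that (6) misses. They come from orbits with two collisions, $L_\alpha=L_\beta=0$. Call such an orbit \emph{regular} if it has no other collision and the two occur at distinct times in $(0,2\pi)$. The other double collisions form a set of lower dimension. Near a regular one the holonomy takes four values $h_{\epsilon\epsilon'}$, where $\epsilon$ is the sign for the earlier collision and $\epsilon'$ for the later one. Let $P_-,Q_-$ be orthogonal projections of rank one on $\C^2$ with $\Tr P_-Q_-=\lambda$, and let $P_+,Q_+$ be their complements. Define
\[
S_x(\lambda)=\sum_{\epsilon,\epsilon'=\pm}h_{\epsilon\epsilon'}\otimes Q_{\epsilon'}P_\epsilon,\qquad 0\le\lambda\le1 . \tag{14}
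\]
This matrix is unitary, because $h_{\epsilon\epsilon'}$ is a unitary depending on $\epsilon'$ times one depending on $\epsilon$. At $\lambda=0,1$ its eigenvalues lie in $\Sigma$.

Let $x_\varphi$ be obtained from $x$ by $(a_\alpha,b_\alpha)\mapsto(e^{i\varphi}a_\alpha,e^{-i\varphi}b_\alpha)$, with the components orthogonal to $\alpha$ fixed. We call $\{x_\varphi\}$ the \emph{circle} of $x$. On the unit ball put
\[
\begin{gathered}
d\mu_{\alpha\beta}=\delta(L_\alpha)\,\delta(L_\beta)\,|\partial_\varphi L_\beta|\,dx,\\
|\partial_\varphi L_\beta|=2|\alpha\cdot\beta|\,\big|{\rm Im}(a_\alpha\bar a_\beta+b_\alpha\bar b_\beta)\big| .
\end{gathered}\tag{15}
\]
This finite measure is symmetric in $\alpha,\beta$. It vanishes unless the two pairs share a particle.

Our second result is the following. \emph{Let $N\ge3$, and let $f$ be continuous and vanish near $\Sigma$. Then}
\[
\lim_{\Lambda\to\infty}\frac{\sum_{E\le\Lambda}f(s)}{\Lambda^{2N-1}\log\Lambda}
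=\frac1{2\pi|G|}\sum_{\{\alpha,\beta\}}\int d\mu_{\alpha\beta}(x)\int_0^1\frac{\Tr f(S_x(\lambda))}{\lambda(1-\lambda)}\,d\lambda , \tag{16}
\]
\emph{where the sum is over unordered pairs of distinct walls.} To prove it we isolate one wall, follow a packet up to that wall, replace $S$ by a singular integral operator on each circle, and evaluate the resulting trace.

It suffices to treat $f=|p|^2$ with $p$ a polynomial vanishing on $\Sigma$. Indeed, put $p_0(s)=\prod_{s'\in\Sigma}(s-s')$. These $f$ span the products of $|p_0|^2$ with all trigonometric polynomials. Convergence for them implies weak convergence of the normalized counting measures weighted by $|p_0|^2$, and hence (16). By (11) we need only the asymptotics of
$$T=\int\|P_G\,p(S)\phi_x\|^2dx .$$
Call a quantity \emph{negligible} if it is $o(\Lambda^{2N-1}\log\Lambda)$. Put $d=C_0\sqrt{\log\Lambda}$, with $C_0$ so large that the region $D>d$ contributes $O(1)$ by (10). Let $T_\alpha(d')$ be the contribution of $D_\alpha\le d'$. By (7),
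$$\sum_\alpha T_\alpha(\sqrt d)-Cd\Lambda^{2N-1}\le T\le\sum_\alpha T_\alpha(d)+C .$$
Write $I(x)$ for the $\lambda$-integral in (16). It is enough to prove, for $d'=\sqrt d$ and for $d'=d$, that
\[
\frac{T_\alpha(d')}{\Lambda^{2N-1}\log\Lambda}\longrightarrow\frac1{4\pi|G|}\sum_{\beta\ne\alpha}\int I\,d\mu_{\alpha\beta}. \tag{17}
\]

Fix $\alpha$. Write $z=(w,\xi)$ with $w=z_\alpha$ and $\xi$ orthogonal to $\alpha$, and write $\zeta(t)=(w_t,\xi_t)$. If $t_*$ is the time of closest approach to the wall, then
\[
|w_t|^2=D_\alpha^2+4|a_\alpha b_\alpha|\sin^2\tfrac12(t-t_*). \tag{18}
\]
Let $r_*$ be the distance of $(0,\xi_{t_*})$ from the other walls, and $\mathcal O$ the ball of radius $r_*/2$ about this point. These data, like $D_\alpha$ and $|w_0|$, are constant on each circle. Within $D_\alpha\le d$ we discard the circles with $r_*<10d$ and those with $|w_0|<\sqrt d$. Each condition confines a complex linear coordinate of $a$ to a disc. Their volumes are $O(d^3\Lambda^{2N-3/2})$ and $O(d\Lambda^{2N-1})$, which are negligible.

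Our errors will be measured by
$$\varrho(x)=\tfrac1{100}\min\big(|w_0|,\ \min_{\beta\ne\alpha}D_\beta\big).$$
This function satisfies
\[
\int_{D_\alpha\le d}(1+\varrho)^{-2}dx\le Cd\Lambda^{2N-1}, \tag{19}
\]
which is again negligible. For the terms $D_\beta$ this follows from (7). For the term $|w_0|$, (18) shows that the mean of $(1+|w_0|)^{-2}$ over $t_*$ is at most $C|a_\alpha b_\alpha|^{-1/2}$, and integration in polar coordinates gives the bound.

The restriction of $B$ to $\mathcal O$ extends to a flat bundle $B_\alpha$ on $\{w\ne0\}$. It is a sum of $n$ line bundles, in which the pair angular momentum takes the values $\ell\in\nu_j+\Z$. Define $K_\alpha$ and $\phi^\alpha_x$ as before for this problem with a single wall. In the partial wave $\ell$, the eigenvalues of $K_\alpha$ are integers plus $(|\ell|-\ell)/2$. Therefore
\[
S_\alpha:=e^{-2\pi iK_\alpha}=1-\Pi+m\Pi , \tag{20}
\]
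where $\Pi$ projects on $\ell<0$ and $m={\rm diag}(e^{2\pi i\nu_j})$.

Let $J$ restrict a section of $B_\alpha$ to $\mathcal O$ and regard it as a section of $B$. Let $u_1(x)$ transport a vector of $B$ along the orbit from time $0$ to $t_*$, and then back in $B_\alpha$. Define $u_2(x)$ in the same way, starting from time $2\pi$. We claim that
\[
\begin{aligned}
\|e^{-it_*K}\phi_x-Je^{-it_*K_\alpha}\phi^\alpha_xu_1\|&\le C/(1+\varrho),\\
\|e^{i(2\pi-t_*)K}\phi_x-Je^{i(2\pi-t_*)K_\alpha}\phi^\alpha_xu_2\|&\le C/(1+\varrho),
\end{aligned}\tag{21}
\]
and that the parts removed by $J$ obey the same bound.

The two lines have the same proof, and we may assume $\varrho\ge1$. Note that $100\varrho\le r_*+D_\alpha\le1.1\,r_*$. If $D_\alpha\ge2\varrho$, then (9) applies to both evolutions and proves the claim. Otherwise let $t_1$ be the first time at which $|w_t|=2\varrho$, and put $k=|b_\alpha|$. Both $|a_\alpha|$ and $k$ are at least $49\varrho$. By (18), $t_*-t_1\le C\varrho/k$, and $|w_t|\le2\varrho$ on $[t_1,t_*]$. Up to time $t_1$ we use (9). At that time we replace the packet, at a cost $Ce^{-c\varrho^2}$, by a product of packets in $w$ and in $\xi$, each cut off at radius $\varrho$.

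Let $\psi_t(w)$ be the exact evolution of the first factor under $K_w$, the $w$-part of $K_\alpha$. On $[t_1,t_*]$,
\[
\|(K_w-k^2)\psi_t\|\le Ck,\qquad \big\|(|w|^2-|w_t|^2)\psi_t\big\|\le C\varrho . \tag{22}
\]
The first norm is conserved, so it can be computed at $t_1$. For the second, $|w|^2$ and the radial oscillator Hamiltonian generate $so(2,1)$ in each partial wave \cite{Jackiw}. The Heisenberg evolution of $|w|^2$ is therefore the same quadratic differential operator as without flux. Expand this operator about the phase space centre of the initial packet. Its constant term is $|w_t|^2$, its linear coefficients are $O(|w_t|)$, and its quadratic coefficients are bounded. This proves (22), and hence $\|1_{|w|\ge3\varrho}\psi_t\|\le C/\varrho$.

We also need a gradient bound. We have $4K_w+2=-\nabla_A^2$, where $\nabla_A$ is the covariant gradient in a constant magnetic field. Take a cutoff $\chi_1$ of scale $\varrho$, equal to one on $4\varrho\le|w|\le5\varrho$ and supported in $3\varrho\le|w|\le6\varrho$. By (22),
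$$\|\nabla_A(\chi_1\psi_t)\|^2={\rm Re}\,\langle\chi_1\psi_t,\chi_1(4K_w+2)\psi_t\rangle+\|\psi_t\nabla\chi_1\|^2\le Ck^2/\varrho^2 .$$
Let $\chi_2$ be a cutoff of the same scale, equal to one for $|w|\le4\varrho$ and to zero for $|w|\ge5\varrho$. Then $\|[K_w,\chi_2]\psi_t\|\le Ck/\varrho^2$.

Multiply $\chi_2\psi_t$ by the moving cut-off packet in $\xi$. The product is supported within $8\varrho$ of $\zeta(t)$, so it meets no other wall. It is thus a section of either bundle, and it lies in the domains of both $K$ and $K_\alpha$. It solves both evolution equations up to $Ck/\varrho^2+Ce^{-c\varrho^2}$, during a time $C\varrho/k$. At $t_*$ it is supported in $\mathcal O$. Duhamel's formula now gives the claim.

We next assemble the packets of one circle. For a section $F$ of $B$ along the circle, put $\Phi F=\int\phi_{x_\varphi}F(\varphi)\,d\varphi/2\pi$. Define $\Phi_\alpha$ likewise for $B_\alpha$, and put $Y=Je^{-it_*K_\alpha}\Phi_\alpha$. The quantity $\|P_Gp(S)\Phi\|^2$ is the mean over the circle of the integrand of $T$.

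The sections of $B_\alpha$ along the circle have an orthonormal basis $e_{\ell j}=e^{-i\ell\varphi}e_j$, with $e_j$ parallel and $\ell\in\nu_j+\Z$. By rotation covariance, $\Phi_\alpha e_{\ell j}$ lies in the partial wave $(\ell,j)$. Call its norm $c_\ell$. Defining $\Pi$ and $S_\alpha$ on the circle by (20), we have $S_\alpha\Phi_\alpha=\Phi_\alpha S_\alpha$ exactly.

Write $\approx$ when the squared norm of the difference is at most $C$ times the mean of $(1+\varrho)^{-2}$ over the circle. Then (21) reads
$$e^{-it_*K}\Phi\approx Yu_1,\qquad S^{-1}e^{-it_*K}\Phi\approx YS_\alpha^{-1}u_2 .$$
Multiplication by unitaries preserves the Hilbert-Schmidt norm. Hence $SY\approx YvS_\alpha$ with $v=u_1u_2^{-1}$, and by iteration $p(S)Y\approx Yp(vS_\alpha)$.

Let $G_\alpha\subset G$ consist of the identity and, if it belongs to $G$, the transposition of the pair. All other elements of $G$ move $\mathcal O$ off itself. If $|G_\alpha|=2$, choose the $e_j$ so that the transposition is diagonal. It then acts on the $e_{\ell j}$ by signs that alternate with $\ell$. We obtain
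\[
\|P_Gp(S)\Phi\|\approx\Big(\frac{|G_\alpha|}{|G|}{\sum_{\ell,j}}'c_\ell^2\,\|Ae_{\ell j}\|^2\Big)^{1/2},\qquad A=p(vS_\alpha)^*, \tag{23}
\]
where the prime keeps the $G_\alpha$-invariant vectors. By (19) and the triangle inequality in $L^2(dx)$, we may use the right side of (23) to prove (17).

The matrix $v$ is parallel along the circle, except for jumps where some $L_\beta$ with $\beta\ne\alpha$ vanishes. Each $L_\beta(x_\varphi)$ is a trigonometric polynomial of degree at most one. So almost every circle has fewer than $N^2$ jumps. By the definition of $u_1$ and $u_2$,
\[
h(x)=u_2^{-1}u_1\quad(L_\alpha>0),\qquad h(x)=u_2^{-1}m\,u_1\quad(L_\alpha<0). \tag{24}
\]
Put $A_+=p(v)^*$, $A_-=p(vm)^*$ and $A_0=A-A_+(1-\Pi)-A_-\Pi$.

Replacing $A$ by $A_0$ has a negligible effect. Indeed, $u_1$ and $u_2$ continue in parallel across $L_\alpha=0$. So (24) shows that both $A_+(x)$ and $A_-(x)$ vanish if the sign of $L_\alpha$ can be changed by moving the orbit through the wall inside $\mathcal O$, without another collision. Changing $|a_\alpha|$ achieves this when all other $D_\beta$ exceed $D_\alpha$. It is also possible in a conic neighbourhood of each regular double collision. Thus $A_\pm$ are supported in the sets $\{D_\alpha,D_\beta\le d\}$ with these neighbourhoods removed. Use $(|a_\alpha|-|b_\alpha|)/d$ and $(|a_\beta|-|b_\beta|)/d$ as coordinates, and rescale the others by $\sqrt\Lambda$. Dominated convergence shows that the support has volume $o(d^2\Lambda^{2N-1})$. Since $\sum_{\ell,j}c_\ell^2\le n$, the assertion follows.

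Let $\ell\ge0$. In each monomial of $Ae_{\ell j}$, replace the factors $\Pi$ by zero one at a time, from right to left. This expresses $A_0e_{\ell j}$ as a finite sum of terms $W\Pi u\,e_{\ell j}$. Here $u$ is a piecewise parallel multiplier, and $W$ is a product of such multipliers and of factors $\Pi$. For $\ell<0$ the same holds with $1-\Pi$ in place of $\Pi$. By integration by parts, a jump of $u$ at $\varphi_*$ contributes
\[
\frac{i\,e^{i(\ell'-\ell)\varphi_*}}{2\pi(\ell'-\ell)}\,\big[u(\varphi_*+0)-u(\varphi_*-0)\big]_{j'j} \tag{25}
\]
to the coefficient of $e_{\ell'j'}$ in $ue_{\ell j}$, for $\ell'\ne\ell$. There are no other contributions. Consequently $\|A_0e_{\ell j}\|^2\le C/(1+|\ell|)$, wherever the jumps lie.

We need the constant in this decay. Let $\ell\to\pm\infty$, while the circle, rescaled by $\sqrt\Lambda$, tends to a circle in $L_\alpha=0$. For almost every limiting circle, all further collisions on it are regular double collisions and are simple zeros of the corresponding $L_\beta$. Then $A_0=A$ eventually.

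Given a jump $\varphi_*$ and a Schwartz function $F:\mathbb R\to\C^n$, form the vector with coefficients $|\ell|^{-1/2}F_{j'}(\ell'/|\ell|)e^{i\ell'\varphi_*}$. This map is isometric in the limit. By Poisson summation the vector is concentrated within $O(1/|\ell|)$ of $\varphi_*$, so different jumps give orthogonal vectors in the limit. In the strong sense, $\Pi$ becomes the projection $P=1_{y<0}$ on $L^2(\mathbb R,dy)$, and $v$ becomes $v'Q+v''(1-Q)$. Here $v',v''$ are the values on the two sides of the jump, and $Q$ is a half-line projection in the Fourier variable. By (25), $|\ell|^{1/2}A_0e_{\ell j}$ converges at each jump, up to a phase, to the same polynomial in $P$ and $Q$ applied to $\delta(y\mp1)e_j$.

The Mellin transform $F\mapsto(2\pi)^{-1/2}\int_0^\infty F(\pm y)y^{-1/2+i\tau}dy$ turns $P$ and $Q$ into projections of rank one on $\C^2$, with $\Tr PQ=\lambda=(1+e^{\pm2\pi\tau})^{-1}$. This is the standard symbol of the Hilbert transform on a half line \cite{GK}. The transform takes $\delta(y\mp1)$ to $(2\pi)^{-1/2}$ times the two basis vectors, and $|d\tau|=d\lambda/(2\pi\lambda(1-\lambda))$.

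The resulting matrix for $vS_\alpha$ is conjugate to that for $u_2^{-1}S_\alpha u_1$. Only $u_1$ jumps if the collision $\beta$ precedes $\alpha$, and only $u_2$ jumps if it follows. By (24) the matrix is therefore (14), up to the replacement of $\lambda$ by $1-\lambda$, which does not affect the integral. Hence $|\ell|\,\|A_0e_{\ell j}\|^2$ has limits $\kappa_j^\pm$, and
\[
\kappa:=\sum_j(\kappa_j^++\kappa_j^-)=\frac1{4\pi^2}\sum_{\rm jumps}I(x_{\varphi_*}). \tag{26}
\]

It remains to sum over $\ell$. Up to $O(e^{-c|w_0|^2})$, the overlap of $\phi^\alpha_x$ with its rotation by $\varphi\in[-\pi,\pi]$ is that of the Gaussians,
$$\exp\big[|a_\alpha|^2(e^{i\varphi}-1)+|b_\alpha|^2(e^{-i\varphi}-1)\big].$$
The $c_\ell^2$ are the Fourier coefficients of the overlap. Put $\sigma^2=|a_\alpha|^2+|b_\alpha|^2$, and let $\gamma_\sigma$ be the centred normal density of variance $\sigma^2$. Expanding the exponent to second order gives, uniformly in $\ell$,
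$$c_\ell^2=\gamma_\sigma(\ell-L_\alpha)+O(\sigma^{-2})+O(e^{-cd}).$$
The terms with $|\ell|>\sigma$ contribute $O(1/\sigma)$ to the sum. For the others, $\gamma_\sigma(\ell-L_\alpha)=\gamma_\sigma(L_\alpha)+O(|\ell|/\sigma^2)$. Thus
\[
{\sum_{\ell,j}}'c_\ell^2\|A_0e_{\ell j}\|^2=\gamma_\sigma(L_\alpha){\sum_{|\ell|\le\sigma,\,j}}'\|A_0e_{\ell j}\|^2+O(\sigma^{-1})+O(e^{-c|w_0|^2}\log\Lambda). \tag{27}
\]
In the last term we kept the sharper form $e^{-c|w_0|^2}$ of the cutoff error. Over $D_\alpha\le d$, $|w_0|\ge\sqrt d$, the two errors integrate to $O(d\Lambda^{2N-1})$ and $O(e^{-cd}\Lambda^{2N-1}\log\Lambda)$. Both are negligible.

The sum on the right of (27) is $O(\log\Lambda)$ uniformly. Fix $L_\alpha/\sigma$ and rescale the other coordinates by $\sqrt\Lambda$. By (26), this sum divided by $\log\Lambda$ tends almost everywhere to $\kappa/(2|G_\alpha|)$. In the variables of the pair, $dx$ is proportional to $d\sigma^2\,dL_\alpha$ times the angular measures. So the Gaussian factor permits dominated convergence. Since $d'\to\infty$,
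$$\frac{T_\alpha(d')}{\Lambda^{2N-1}\log\Lambda}\longrightarrow\frac1{2|G|}\int_{|x|\le1}\delta(L_\alpha)\,\kappa\,dx .$$
A sum over jumps is $\sum_\beta\int_0^{2\pi}d\varphi\,\delta(L_\beta)|\partial_\varphi L_\beta|$, and $\delta(L_\alpha)dx$ is invariant along the circles. The limit therefore equals $(4\pi|G|)^{-1}\sum_\beta\int I\,d\mu_{\alpha\beta}$. This is (17), and (16) is proved.

The mass of $\mu_{\alpha\beta}$ can be found in closed form. Give $x$ the probability law $e^{-|x|^2}dx$ on all of phase space. Project $a$ and $b$ on the plane spanned by $\alpha$ and $\beta$, and expand the Hermitian matrix $aa^*-\bar b\,\bar b^*$ in the unit and Pauli matrices, with coefficients $X_0$ and $\vec X$. Then $L_\alpha=X_0+\vec n_\alpha\cdot\vec X$. The unit vectors $\vec n_\alpha,\vec n_\beta$ make an angle $2\vartheta$, where $\cos\vartheta=|\alpha\cdot\beta|$.

The diagonal entries $X_0\pm X_3$ are independent, each with density $\frac12e^{-|\cdot|}$. Rotation invariance then forces the joint density
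\[
\frac{e^{-2|\vec X|}}{2\pi|\vec X|}\,1_{|X_0|<|\vec X|}. \tag{28}
\]
Given $L_\alpha=0$, the direction of $\vec X$ is uniform, and the circle rotates it about $\vec n_\alpha$. The circle meets $L_\beta=0$ twice exactly when $|\vec n_\alpha\cdot\vec X|<|\vec X|\cos\vartheta$, which has probability $\cos\vartheta$. The Gaussian integral of the density in (15) is therefore $\frac1{2\pi}\cdot\frac12\cdot2\cos\vartheta$. By homogeneity, for $\alpha=(ij)$ and $\beta=(jk)$,
\[
\int d\mu_{\alpha\beta}=\frac{|\alpha\cdot\beta|}{2\pi(2N-1)!},\qquad
|\alpha\cdot\beta|^2=\frac{M_iM_k}{(M_i+M_j)(M_j+M_k)} . \tag{29}
\]

We now specialize to mutual abelian statistics with any number of species. Here $B$ is a line bundle, and the angular momentum of the pair $\alpha$ lies in $\nu_\alpha+\Z$ with $0\le\nu_\alpha<1$. In the notation of \cite{SG}, and up to orientation, $\nu_\alpha\equiv\theta_{ab}/2\pi$ for a pair of species $a,b$. We have $h=\exp(2\pi i\sum_{\epsilon_\alpha=-1}\nu_\alpha)$ and $L\in\sum\nu_\alpha+\Z$. So (6) gives
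\[
E\equiv\sum_\alpha\epsilon_\alpha\nu_\alpha\pmod 1 . \tag{30}
\]
For one species this is Date's semiclassical formula \cite{Date}, which (12) and (13) now justify. The matrix (14) is a phase times $e^{2\pi i\nu_\beta Q_-}e^{2\pi i\nu_\alpha P_-}$, with $\alpha$ the earlier collision. Its trace and determinant place the levels counted by (16) at
\[
\begin{gathered}
E\equiv\sum_{\gamma\ne\alpha,\beta}\epsilon_\gamma\nu_\gamma\pm t\pmod1,\\
\cos\pi t=\lambda\cos\pi(\nu_\alpha+\nu_\beta)+(1-\lambda)\cos\pi(\nu_\alpha-\nu_\beta).
\end{gathered}\tag{31}
\]
The following cases result.

\noindent(i) If all $\nu_\alpha$ vanish, then $S=1$ and (6) is exact. The same holds for any $R$ with $R^2=1$.

\noindent(ii) If no particle belongs to two pairs with $\nu_\alpha\ne0$, the problem separates into one-body and two-body problems. By (20), (6) is again exact.

\noindent(iii) In every other abelian case (6) fails for at least $c\Lambda^{2N-1}\log\Lambda$ levels when $\Lambda$ is large, and the energies modulo one are dense in an interval. Indeed, for two fractional pairs that share a particle, (29) is positive and $t$ in (31) is strictly monotone in $\lambda$. In Wilczek's model with $\theta_{12}\notin2\pi\Z$, this covers every sector with $N\ge3$ that contains both species.

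\noindent(iv) For $N=3$ all weights are explicit. By (28), $X_0/|\vec X|$ is uniform on $[-1,1]$, so $\epsilon_\alpha\ne\epsilon_\beta$ with probability $\frac12\sin\vartheta$. The exchange $a\leftrightarrow b$ reverses all signs. For equal masses, each of the six mixed sign patterns in (30) therefore carries a fraction $\sqrt3/16$ of the levels. Each of the other two carries $\frac12-3\sqrt3/16$. For any masses, each choice of $\{\alpha,\beta\}$ and of the two signs in (31) contributes the density
\[
\frac{|\alpha\cdot\beta|}{960\,\pi^2|G|}\,\Lambda^5\log\Lambda\ \frac{d\lambda}{\lambda(1-\lambda)} . \tag{32}
\]

Finally, consider the Laughlin wave functions $\prod_\alpha z_\alpha^{\nu_\alpha}F(z)e^{-|z|^2/2}$, with $F$ a holomorphic polynomial of the required symmetry. They have $K=0$ and solve (6) exactly, with all signs positive. They account for $O(\Lambda^N)$ levels below $\Lambda$, whereas (12) and (13) locate almost all of the order $\Lambda^{2N}$ levels. Our estimates hold at fixed $N$ and high energy, and they do not determine the individual low-lying levels.

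\end{document}
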